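\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\bZ{\mathbf{Z}}
\def\bW{\mathbf{W}}
\def\bF{\mathbf{F}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\cQ{\mathcal{Q}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\cO{\mathcal{O}}
\def\sX{\mathsf{X}}
\def\fd{\mathfrak{d}}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE From the viscous Cahn--Hilliard equation\\[0.15cm]
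to the Stefan problem\\[0.25cm]
for generic initial data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small\noindent{\bf Abstract:}
The one-dimensional Cahn--Hilliard system with the quartic potential is studied as the gradient coefficient $\delta$ tends to $0$, the viscosity being zero or of order $\delta$. For a generic initial datum in $L^4$, in the sense of Baire, the whole family of solutions is shown to converge to the solution of the Stefan problem. The datum may be kept fixed, and it is not well prepared. A generic continuous datum with values in the spinodal interval separates completely and instantaneously into the two pure phases. The proof identifies the equations obeyed by the oscillations that survive in the limit. At low energy they form a backward parabolic system with a measure on the right-hand side, and this forces on the initial datum a regularity that generic functions do not have.}

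\section{Introduction}

This paper deals with the behavior as $\delta\searrow0$ of the initial-boundary value problem
\begin{gather}
\partial_t y-\partial_x^2w=0\quad\text{in }\Omega\times(0,\infty),\label{uno}\\
w=\tau\partial_ty-\delta\partial_x^2y+\psi'(y)\quad\text{in }\Omega\times(0,\infty),\label{due}\\
\partial_xw=\partial_xy=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad y(\cdot,0)=y_0\quad\text{in }\Omega.\label{tre}
\end{gather}
Here $\Omega=(0,1)$, $y$ is the order parameter, $w$ is the chemical potential, and $\psi(r)=(r^2-1)^2/4$. The choice $\tau=0$ gives the Cahn--Hilliard equation \cite{CH}, and $\tau>0$ gives its viscous version \cite{NC}. Both regularize the equation
\begin{equation}\label{fb}
\partial_ty=\partial_x^2\psi'(y),
\end{equation}
which is backward parabolic in the spinodal interval $|y|<1/\sqrt3$. The basic question is whether they select a solution of \eqref{fb} for a given datum $y_0$, and which one.

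Let us review what is known. Colli and Scarpa \cite{CS} keep $\tau>0$ fixed and prove convergence, as $\delta\searrow0$, to the viscous diffusion equation of Novick-Cohen and Pego \cite{NCP}. They work in three dimensions with general potentials, and for our $\psi$ their class of initial data is $L^4(\Omega)$. The subsequent limit $\tau\searrow0$ leads to Young measures and hysteresis \cite{Pl94,EP}.

If no viscosity is retained, the formal analysis of Pego \cite{Pego} points to a Stefan problem. Bellettini, Bertini, Mariani and Novaga \cite{BBMN} proved, in one dimension, the convergence to
\begin{equation}\label{stefan}
\partial_tu=\partial_x^2\vartheta(u),\qquad \vartheta:=(\psi^{**})',
\end{equation}
where the convex envelope $\psi^{**}$ vanishes on $[-1,1]$ and equals $\psi$ elsewhere; see \cite{Del} for a degenerate mobility. They require the data to be \emph{well prepared}, that is, the initial energies must tend to $\int\psi^{**}(y_0)$. If $|y_0|<1$ on a set of positive measure, no family converging strongly to $y_0$ has this property. Thus the phase separation has to be built into the data, and the process that the equation was designed to describe is left out.

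The case of a fixed datum is the one considered by De Giorgi \cite{DG}, who conjectured that the limit exists for the Perona--Malik nonlinearity. It was explored numerically by Bellettini, Fusco and Guglielmi \cite{BFG}, who observed a quick formation of wrinkles in the unstable region. The difficulty is that \eqref{uno}--\eqref{due} has a two-parameter family of stationary states with period of order $\delta^{1/2}$. Wrinkles close to these states may carry any amount of excess energy in a wide range while dissipating very little. Oscillating limits were studied by Plotnikov \cite{Pl97}. We are not aware of a result that identifies the limit for a general class of fixed data entering the spinodal interval.

In the present contribution we show that, for a generic $y_0\in L^4(\Omega)$, the limit exists and solves \eqref{stefan}. The equation prepares such a datum by itself, in a time that vanishes with $\delta$. The mechanism is as follows. Wherever wrinkles persist with less energy than the homogeneous state of the same mass, their mass and energy densities solve a \emph{backward} parabolic system. The only source term is a finite measure, which accounts for dissipation and acts on the energy alone. Such a system regularizes toward the past, and we prove that the Littlewood--Paley series of the initial datum must converge absolutely at almost every point where the wrinkles persist. For a generic function this series diverges almost everywhere, so that the wrinkles cannot persist.

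Several ingredients have a history. The analysis of the oscillations through the first integral of the stationary equation appears in \cite{Pl97,BBMN}, and averaging over periodic waves is Whitham's method \cite{Wh}. Our way of identifying the flux resembles the nongradient method for hydrodynamic limits \cite{Var}. The stationary states were counted in \cite{GNC,KMY}, and their spectral instability is studied in \cite{How}. The nondegeneracy property that we need is proved here directly, by means of the Miura transformation \cite{Miu} and of Picard--Fuchs relations of the kind used in \cite{BJK}.

The results are stated in Section~\ref{results}. Section~\ref{states} is concerned with the stationary states, and the limit system is derived in Section~\ref{limit}. The estimate on its initial trace is the object of Section~\ref{trace}. The generic convergence is proved in Section~\ref{generic}.

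\section{Main results}\label{results}

We extend all functions on $\Omega$ evenly and periodically, and work on $\T:=\R/2\mathbb Z$. Integrals in space are over $\T$ unless otherwise stated. We set
\[
H:=L^2(\T),\qquad V:=H^1(\T),\qquad Q_T:=\T\times(0,T),
\]
and write $\|\cdot\|$ for the norm of $H$ and $\|\cdot\|_q$ for that of $L^q$. If $z$ has zero mean, $\|z\|_*$ is the $H$-norm of its primitive with zero mean. The energies are
\[
E_\delta(v):=\int\Big(\frac\delta2|\partial_xv|^2+\psi(v)\Big),\qquad E^{**}(v):=\int\psi^{**}(v).
\]

Problem \eqref{uno}--\eqref{tre} is the gradient flow of the semiconvex functional $E_\delta$ for the norm $(\|\cdot\|_*^2+\tau\|\cdot\|^2)^{1/2}$. For $y_0\in H$ it has a unique solution, which is continuous in this norm on $[0,\infty)$ and smooth for $t>0$. If $y_0\in V$, it is also continuous in $V$ up to $t=0$ (see \cite{Brezis,ES}). Likewise, for $u_0\in L^4$, equation \eqref{stefan} has a unique solution with $u(0)=u_0$, $u\in H^1(0,T;V^*)$ and $\vartheta(u)\in L^2(0,T;V)$ for all $T$. We call it the \emph{Stefan solution} starting from $u_0$.

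We say that a family $(y_\delta,w_\delta)$ \emph{relaxes to} $u$ if, whenever $0<t_0<T$,
\begin{gather}
y_\delta\to u\quad\text{in }C^0([0,T];V^*),\qquad w_\delta\to\vartheta(u)\quad\text{in }L^2(t_0,T;V),\label{conv1}\\
E_\delta(y_\delta(t))\to E^{**}(u(t))\quad\text{for every }t>0.\label{conv2}
\end{gather}
The same words are used for sequences. Finally, we set
\[
\cO:=\{v\in C^0(\overline\Omega):\ \max|v|<1/\sqrt3\},
\]
with the topology of uniform convergence. Our main result reads as follows.

\begin{thm}\label{thm1}
Let $\cX$ be either $L^q(\Omega)$, with $4\le q<\infty$, or $\cO$. There is a set $\cX_0$, which is a countable intersection of dense open subsets of $\cX$, with the following property. Assume that
\[
y_0\in\cX_0,\qquad y_{0,\delta}\to y_0\ \text{ in }\cX,\qquad 0\le\tau_\delta=O(\delta)\quad\text{as }\delta\searrow0 .
\]
Then the solutions to \eqref{uno}--\eqref{tre} with viscosity $\tau_\delta$ and datum $y_{0,\delta}$ relax to the Stefan solution starting from $y_0$.
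\end{thm}

\begin{rmk}
The choice $\tau_\delta=0$, $y_{0,\delta}=y_0$ is allowed, and no subsequence is extracted. If $\cX=\cO$, then $u(t)=y_0$ for all $t$, and the theorem says that
\[
y_\delta(t)\wto y_0\ \text{ in }H,\qquad |y_\delta(t)|\to1\ \text{ in }H\qquad\text{for every }t>0 .
\]
So the spinodal decomposition is complete, and the local proportions of the two phases are frozen at their initial values.
\end{rmk}

\begin{rmk}
Some exceptional set is unavoidable, since a constant $y_0\in(-1,1)$ is stationary and violates \eqref{conv2}. The data produced by the proof are rough, and we make no claim about any particular smooth datum. The restrictions to one space dimension and to the quartic potential are both used in an essential way.
\end{rmk}

Theorem~\ref{thm1} rests on an explicit criterion. Fix an even $\varphi\in C_c^\infty(\R)$, supported in $\{1/2<|\xi|<2\}$ and equal to $1$ near $\pm1$. For $k\ge0$, let $\Delta_k$ be the Fourier multiplier on $\T$ that multiplies $e^{il\pi x}$ by $\varphi(2^{-k}l)$, and put
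\[
\mathcal Vv(x):=\sum_{k\ge0}|\Delta_kv(x)|\in[0,\infty].
\]
Consider solutions $(y_n,w_n)$ corresponding to parameters $(\delta_n,\tau_n)$, with energy densities $e_n:=\frac12\delta_n|\partial_xy_n|^2+\psi(y_n)$. We assume that
\begin{gather}
\delta_n\searrow0,\qquad \alpha_n:=\tau_n/\delta_n\to\alpha\in[0,\infty),\qquad y_n(0)\in V,\label{H1}\\
y_n(0)\wto u_0\ \text{ in }H,\qquad e_n(0)\wto e_0\ \text{ weakly$^*$ as measures}.\label{H2}
\end{gather}

\begin{thm}\label{thm2}
Assume \eqref{H1}--\eqref{H2} with $u_0\in L^\infty$ and $e_0\in L^1$. Suppose that at almost every $x$ one of the following holds:
\begin{itemize}
\item[\rm(a)] $e_0(x)=\psi^{**}(u_0(x))$;
\item[\rm(b)] $e_0(x)<\psi(u_0(x))$ and $\mathcal Vu_0(x)=\infty$.
\end{itemize}
Then $(y_n,w_n)$ relaxes to the Stefan solution starting from $u_0$.
\end{thm}

Well-prepared data are those for which (a) holds almost everywhere. In (b), the energy may be arbitrarily close to that of the unseparated state. Theorem~\ref{thm2} follows in turn from a description of the limit, which involves the open set
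\[
\cG:=\{(b,\cE)\in\R^2:\ |b|<1,\ 0<\cE<\psi(b)\}.
\]

\begin{thm}\label{thm3}
Assume \eqref{H1}--\eqref{H2} with $u_0\in L^\infty$. Along a subsequence, $(y_n,e_n)(t)$ converges weakly, for almost every $t$, to a bounded function $Z(t)=(u,e)(t)$. The function $Z$ is weakly$^*$ right-continuous on $[0,\infty)$ and satisfies
\begin{equation}\label{system}
\partial_tZ=\partial_x\bF-(0,\nu)\quad\text{for }t>0,\qquad u(0)=u_0,\qquad\psi^{**}(u_0)\le e(0)\le e_0,
\end{equation}
for some $\bF\in L^2$ and some finite measure $\nu\ge0$. Moreover:
\begin{itemize}
\item[\rm(i)] there is a smooth matrix field $A$ on $\cG$, depending only on $\alpha$ and having real negative eigenvalues, such that $\bF=A(Z)\partial_xZ$ almost everywhere on $\{Z\in\cG\}$;
\item[\rm(ii)] $\mathcal Vu_0(x)<\infty$ for almost every $x$ such that $Z(x,0)\in\cG$.
\end{itemize}
\end{thm}

In (i), it is part of the statement that $\eta(Z)Z\in L^2(0,T;V)$ for every $\eta\in C_c^\infty(\cG)$. On $\{\eta(Z)=1\}$, the symbol $\partial_xZ$ stands for the derivative of this function.

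\section{The stationary states}\label{states}

\subsection{Bounded solutions and their averages}

For $(w,p)\in\R^2$, let $P(r):=\psi(r)-wr+p$, and consider the bounded solutions on $\R$ of
\begin{equation}\label{ode}
U''=P'(U),\qquad (U')^2=2P(U).
\end{equation}
Let $\cT$ be the open set of the pairs for which $P$ has four simple real roots $r_1<r_2<r_3<r_4$. Let $\cC$ be the curve on which $P$ has a multiple real root $r_0$, that is,
\[
w=\psi'(r_0),\qquad p=\tfrac14(r_0^2-1)(3r_0^2+1).
\]
The set $\cS:=\cT\cup\cC$ is closed. By inspection of the phase plane, bounded solutions exist only if $(w,p)\in\cS$, and there are three cases.
\begin{itemize}
\item On $\cT$ there is one solution up to translations. It oscillates between $r_2$ and $r_3$ with minimal period $\ell$.
\item On $\cC\setminus\{0\}$ the multiple root is unique, and each solution is equal or homoclinic to $r_0$.
\item At the origin the solutions are $\pm1$ and the heteroclinic connections between them.
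\end{itemize}
Denote the mean over a period by $\langle\cdot\rangle$, and define
\[
\bZ:=(b,\cE):=\big(\langle U\rangle,\langle\tfrac12(U')^2+\psi(U)\rangle\big)\ \text{ on }\cT,\qquad
\bZ:=(r_0,\psi(r_0))\ \text{ on }\cC\setminus\{0\},
\]
and $\bZ(0):=[-1,1]\times\{0\}$. For fixed $(w,p)\in\cS$, the averages of $(U,\frac12(U')^2+\psi(U))$ over intervals of length $L$ approach $\bZ(w,p)$ as $L\to\infty$, uniformly over all bounded solutions. Since bounded solutions with converging parameters are precompact in $C^1_{\rm loc}$, it follows that $\bZ$ is continuous on $\cS\setminus\{0\}$ and upper semicontinuous at the origin. Note that $\cE>0$ away from the origin.

\subsection{Some identities}

In the rest of this section $(w,p)\in\cT$, and we write
\[
a:=4p,\qquad K:=\langle(U')^2\rangle,\qquad M:=\langle(U-b)^2\rangle,\qquad s:=\langle1-U^2\rangle .
\]
By \eqref{ode}, the Miura transform $q:=1-U^2+\sqrt2\,U'$ satisfies
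\begin{equation}\label{miura}
q'=-\sqrt2\,(Uq+w),\qquad (q')^2=R(q):=-q^3+2q^2+aq+2w^2 .
\end{equation}
The polynomial $R$ is the resolvent cubic of $P$: its roots are the three numbers $\frac12(r_1+r_k)^2$, $k=2,3,4$. They are distinct, and we order them as $0\le q_1<q_2<q_3$. Their sum is $2$. Hence $\cT$ is bounded, $a<0$, and
\[
\fd:=a^3+a^2-18aw^2-16w^2-27w^4=\tfrac14\prod_{i<j}(q_i-q_j)^2>0 .
\]
The function $q$ is not constant, for otherwise the first equation in \eqref{miura} would give $q=0$, and $U$ would solve a first order autonomous equation. So $q$ oscillates between $q_2$ and $q_3$, and $q''=R'(q)/2$. We have $\langle q\rangle=s$, $\langle q^2\rangle=4\cE$, $\langle R'(q)\rangle=0$ and $\langle q'/q\rangle=0$. Therefore
\begin{equation}\label{ids}
0<s<1,\qquad |b|<1,\qquad 3\cE=p+s,\qquad b=-w\langle1/q\rangle .
\end{equation}
In particular, on the whole of $\cS$ we have
\begin{equation}\label{ppos}
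p>0\iff |b|>1,\qquad\text{and in this case }(w,p)\in\cC\text{ and }w=\vartheta(b).
\end{equation}

For a polynomial $f$, put $\Lambda(f):=\oint fP^{-3/2}\big/\oint P^{-1/2}$, where the contour surrounds $[r_2,r_3]$ and no other root. Let $N_k:=\Lambda(r^k)$. Then $\Lambda(fP)=\langle f(U)\rangle$ and $\Lambda(fP')=2\langle f'(U)\rangle$. Differentiation under the integral sign gives
\begin{equation}\label{hess}
\begin{pmatrix}db\\-d\log\ell\end{pmatrix}=\cH\begin{pmatrix}dw\\dp-b\,dw\end{pmatrix},\qquad
\cH:=\frac12\begin{pmatrix}\Lambda((r-b)^2)&-\Lambda(r-b)\\-\Lambda(r-b)&\Lambda(1)\end{pmatrix}.
\end{equation}
Moreover, $\cE=K+wb-p$ and $\ell K=\oint\sqrt{2P}$, whence $d(\ell K)=\ell(dp-b\,dw)$. Thus
\begin{equation}\label{dE}
d\cE=w\,db-K\,d\log\ell .
\end{equation}
Now apply $\Lambda$ to $r^k(4P-rP')$ for $k=0,1,2$, and eliminate $N_3$ and $N_4$ by means of $\Lambda(P')=0$ and $\Lambda(rP')=2$. We obtain
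\[
(a+1)N_0-3wN_1-N_2=2,\quad -wN_0+aN_1-3wN_2=0,\quad -3w^2N_0-4wN_1+aN_2=2s .
\]
The solution of this system is
\begin{equation}\label{Ns}
\begin{aligned}
\fd N_0&=2\,[a^2-12w^2+s(a+9w^2)],\\
\fd N_1&=2w\,[a+9w^2+s(3a+4)],\\
\fd N_2&=2\,[w^2(3a+4)+s(a^2+a-3w^2)],
\end{aligned}
\end{equation}
and an expansion yields
\begin{equation}\label{det}
\det\cH=\tfrac14(N_0N_2-N_1^2)=\cQ/\fd,\qquad \cQ:=s^2+as+3w^2 .
\end{equation}

\subsection{An inequality for elliptic integrals}

\begin{lem}\label{ell}
Write $R(s+z)=R_0+3R_1z+R_2z^2-z^3$. Then $R_1>0$ and
\[
I:=5R_1^3-R_0(R_0+2R_1R_2)>0 .
\]
\end{lem}

\begin{proof}
Let $z_i:=q_i-s$, so that $R_2=\sum z_i$, $3R_1=-\sum_{i<j}z_iz_j$ and $R_0=z_1z_2z_3$. The function $q$ equals $q_1+(q_3-q_1)\,{\rm dn}^2$, with parameter $\kappa=(q_3-q_2)/(q_3-q_1)\in(0,1)$. Hence $s=q_1+(q_3-q_1)h$, where $h=\mathsf E/\mathsf K\in(1-\kappa,1)$ is the ratio of the complete elliptic integrals. Both claims are homogeneous in the $z_i$, so we may assume that
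\[
(z_1,z_2,z_3)=\mathsf K^2\,(-h,\ 1-\kappa-h,\ 1-h).
\]
In particular $R_0>0$. Let a dot stand for $\kappa(1-\kappa)\mathsf K^2\,d/d\kappa$. The classical formulas
\[
\frac{d\mathsf E}{d\kappa}=\frac{\mathsf E-\mathsf K}{2\kappa},\qquad
\frac{d\mathsf K}{d\kappa}=\frac{\mathsf E-(1-\kappa)\mathsf K}{2\kappa(1-\kappa)}
\]
give the Darboux--Halphen system $2\dot z_1=z_2z_3-z_1z_2-z_1z_3$, together with its cyclic permutations. Consequently
\[
\dot R_2=\tfrac32R_1,\qquad\dot R_1=R_0,\qquad\dot R_0=\tfrac92R_1^2-2R_0R_2 .
\]
Set $S:=R_0+2R_1R_2$ and $\Pi:=\prod_{i<j}(z_j-z_i)=\kappa(1-\kappa)\mathsf K^6$. Then
\[
\dot S=\tfrac{15}2R_1^2,\qquad\dot\Pi=-R_2\Pi,\qquad \dot I+2R_2I=\tfrac12R_1^2(5R_0+S).
\]
As $\kappa\searrow0$ we have $z_2,z_3=O(\kappa)$. Hence $R_1,S=O(\kappa)$, $R_0=O(\kappa^2)$ and $I/\Pi^2\to0$. It follows successively that $R_1$, $S$ and $I/\Pi^2$ increase from $0$.
\end{proof}

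\subsection{Nondegeneracy below the homogeneous energy}

\begin{prop}\label{nondeg}
The map $\bZ$ is a diffeomorphism of $\cT_0:=\bZ^{-1}(\cG)\subset\cT$ onto $\cG$, and $\cH$ is negative definite on $\cT_0$.
\end{prop}

\begin{proof}
The boundary of $\cT$ lies in $\cC$, and $\bZ(\cC)$ does not meet $\cG$. Thus $\bZ:\cT_0\to\cG$ is proper. On $\cT$, consider the vector field $\sX:=-(\partial_pb)\,\partial_w+(\partial_wb)\,\partial_p$. By \eqref{hess}, \eqref{dE} and \eqref{det},
\begin{equation}\label{XE}
\sX b=0,\qquad \sX\cE=K\cQ/\fd .
\end{equation}
On the segment $w=0$ we have $-1<a<0$, $b=0$ and $3K=s+a$. So $\cQ=3sK>0$ and $N_2<0$, and $\cH$ is negative definite there.

\emph{Step 1: if $\cQ=0$ at a point of $\cT_0$, then $\sX\cQ<0$ at that point.} We know that $w\neq0$, and by the symmetry $U\mapsto-U$ we may suppose $w<0$. Put $\rho:=-w/s>0$ and $\sigma:=\rho^2$. The equation $\cQ=0$ reads $a=-s(1+3\sigma)$, and it gives
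\[
R_2=2-3s,\qquad R_1=s(1-s-\sigma),\qquad R_0=sR_1,\qquad I=sR_1^2(1-5\sigma).
\]
By Lemma~\ref{ell}, $1-s-\sigma>0$ and $\sigma<1/5$. Further,
\[
\fd=s^2(1-s-\sigma)\lambda,\qquad\lambda:=1-9\sigma+27s\sigma^2,
\]
so that $\lambda>0$. From \eqref{Ns} and \eqref{det} we get $N_0=-18\sigma/\lambda<0$, $N_1=N_0/(3\rho)$ and $N_2=N_0/(9\sigma)$. Therefore
\[
\sX=-c\Big(\partial_w+\frac1{3\rho}\,\partial_p\Big),\qquad c:=\frac{|N_0|}2\Big(\frac1{3\rho}-b\Big).
\]
By \eqref{ids} we have $4\cE=s(1-\sigma)$. The inequalities $\cE<\psi(b)$, $\sigma<1/5$, $s<1$ and $\lambda>0$ imply
\[
b^2<1-\sqrt{s(1-\sigma)}<1-3s\sigma<\frac1{9\sigma},
\]
whence $c>0$. Finally, $\sX\cE=0$ and $3\cE=p+s$ give $\sX s=-\sX p$, and so
\[
\sX\cQ=(2s+a)\sX s+4s\,\sX p+6w\,\sX w=\frac{cs}\rho\,(5\sigma-1)<0 .
\]

\emph{Step 2: $\cQ$ does not vanish on $\cT_0$.} Suppose that it does, at a point with $w<0$, and follow the forward trajectory of $\sX$ from there. Along it $b\in(0,1)$ is constant, and hence $w<0$. By Step~1 and \eqref{XE}, $\cQ$ becomes and stays negative, $\cE$ decreases, and the trajectory remains in $\cT_0$. If $\cE$ had a positive limit, the trajectory would stay in a compact subset of $\cT_0$. Then $\cQ$ would vanish on its $\omega$-limit set, which is invariant, against Step~1. So $\cE\to0$ and $(w,p)\to0$.

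The inequality $\cQ<0$ implies $s<4|p|$. On the other hand $s\ge3\cE\ge\frac32K$, and $\ell K$ has a positive limit. Thus $\ell\ge c'/|p|$ for some $c'>0$. Since $P(-1)=w+p<0$ and $\psi(r_2)=wr_2-p\ge|p|$, the minimum of $U$ satisfies $1+r_2\ge|p|^{1/2}$. Where $U\le-9/10$ we have $(1+U)''\ge1+U$. So the time spent in this region during a period is $O(\log(1/|p|))$. For fixed $\theta>0$, the time spent in $[-9/10,1-\theta]$ stays bounded. It follows that $\liminf b\ge1-\theta$ for every $\theta>0$, which is a contradiction.

\emph{Step 3.} By Step~2, $\bZ:\cT_0\to\cG$ is a proper local diffeomorphism, hence a covering. By \eqref{ids}, the fibers over $\{b=0\}$ lie on the segment $w=0$. There $\cE$ is strictly monotone by \eqref{XE}, and it tends to $0$ at the origin. So the covering has exactly one sheet. In particular $\cT_0$ is connected, and $\cH$ is negative definite on all of it.
\end{proof}

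We denote by $\bW:\cG\to\cT_0$ the inverse map. Through it we regard $w$, $K$, $M$ and $\cH$ as functions on $\cG$, and we define
\begin{equation}\label{defA}
A:=B\,\diag\Big(1,\frac1{M+\alpha K}\Big)\,\cH^{-1}B^{-1},\qquad B:=\begin{pmatrix}1&0\\w&K\end{pmatrix}.
\end{equation}
This matrix is similar to the product of a positive definite and a negative definite symmetric matrix. Its eigenvalues are therefore real and negative.

\section{The limit system}\label{limit}

In this section we assume \eqref{H1}--\eqref{H2}. We set $\eps_n:=\delta_n^{1/2}$ and
\begin{gather*}
j_n:=\partial_xw_n,\qquad p_n:=\tfrac12\delta_n|\partial_xy_n|^2-\psi(y_n)+w_ny_n,\qquad\gamma_n:=(w_n-\psi'(y_n))j_n,\\
m_n:=j_n^2+\tau_n|\partial_ty_n|^2,\qquad D_n(t):=\int m_n(t).
\end{gather*}
Differentiating and using \eqref{uno}--\eqref{due}, we find
\begin{align}
\partial_te_n+m_n&=\partial_x(w_nj_n+\Gamma_n),&\Gamma_n&:=\delta_n\partial_xy_n\,\partial_ty_n,\label{bal}\\
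\partial_xp_n&=y_nj_n+\alpha_n\Gamma_n,&\Gamma_n&=\gamma_n+\partial_x\big(\delta_nj_n\partial_xy_n-\tfrac12\tau_nj_n^2\big).\label{press}
\end{align}
Hence the energy decreases and $\int_0^\infty D_n\le C$. The last bracket in \eqref{press} tends to $0$ in $L^1(Q_T)$. We also note that
\begin{equation}\label{px}
|\partial_xp_n|\le C(|y_n|+\eps_n|\partial_xy_n|)\,m_n^{1/2}.
\end{equation}

\subsection{The estimates at a fixed time}

The mean value of $w_n$ is that of $\psi'(y_n)$, which is bounded. So $\|w_n\|_\infty\le C(1+D_n^{1/2})$. Testing \eqref{due} by $w_n$, and then by $y_n^3$, we obtain
\begin{equation}\label{L2}
\|w_n\|^2\le C(1+D_n^{1/2}),\qquad\|y_n^3\|\le C+\|w_n\|+(\tau_nD_n)^{1/2}.
\end{equation}

Suppose now that $D_n(t)\le N$. In the variable $\xi=x/\eps_n$, equation \eqref{due} becomes
\begin{equation}\label{micro}
\partial_\xi^2y_n=\psi'(y_n)-w_n+\sigma_n,\qquad\int\sigma_n^2\,d\xi\le\alpha_n\eps_nN .
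\end{equation}
Choose $L\ge1$ with $\psi'(L)\ge\|w_n\|_\infty$, and test by $(y_n-L)_+$. This bounds the $H^1(d\xi)$-norm of that function by the $L^2(d\xi)$-norm of $\sigma_n$. The same argument applies to $-y_n$. Using \eqref{micro} again and \eqref{px}, we conclude that
\begin{equation}\label{Linf}
\|y_n(t)\|_\infty+\eps_n\|\partial_xy_n(t)\|_\infty+\|w_n(t)\|_V+\|p_n(t)\|_V\le C_N\quad\text{if }D_n(t)\le N .
\end{equation}

We call a sequence $f_n$ \emph{tame} if $\|f_n(t)\|_\infty\le C_N$ whenever $D_n(t)\le N$, and
\[
\|f_n(t)\|\le C\big(1+D_n(t)^{1/4}+\eps_nD_n(t)^{1/2}\big)\quad\text{for all }t>0 .
\]
Bounded functions are tame, and so are $y_n$, $w_n$ and $\psi'(y_n)$. For a tame sequence and $N\ge1$ we have
\begin{equation}\label{tail}
\int_{\{D_n>N\}}\int|f_n|\,(1+m_n^{1/2})\,dx\,dt\le C(N^{-1/4}+\eps_n).
\end{equation}
Thus $f_n$ and $f_nj_n$ are weakly precompact in $L^1(Q_T)$. So is $p_n$, because of \eqref{Linf} and of the bound $\|p_n\|_1\le C(1+D_n^{1/4})$.

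\subsection{The passage to the limit}

By the above estimates and the Ascoli theorem, along a subsequence we have, for all $T$,
\begin{gather*}
y_n\to u\ \text{ in }C^0([0,T];V^*),\qquad w_n\wto\bar w\ \text{ in }L^2(0,T;V),\qquad m_n^{1/2}\wto g\ \text{ in }L^2(Q_T),\\
p_n\wto\bar p,\quad y_nj_n\wto J,\quad\gamma_n\wto\gamma,\quad w_nj_n+\gamma_n\wto F_2\quad\text{in }L^1(Q_T).
\end{gather*}
We may also assume that $m_n$ converges weakly$^*$ to a finite measure on $\T\times[0,\infty)$. We write it as $\nu_0+\nu$, where $\nu_0$ is the part on $\{t=0\}$. Then $|\partial_x\bar w|\le g$ and $g^2\le\nu$.

For $t\ge0$, define $e(t)$ by
\[
\int\phi\,e(t):=\int\phi\,(e_0-\nu_0)-\int_{\T\times(0,t]}\phi\,d\nu-\int_{Q_t}F_2\,\partial_x\phi,\qquad\phi\in C^\infty(\T).
\]
By \eqref{bal}--\eqref{press}, $e_n(t)\wto e(t)$ at every $t>0$ such that $\nu(\T\times\{t\})=0$. By right-continuity and convexity, $e(t)\ge\psi^{**}(u(t))$ for all $t\ge0$. Hence \eqref{system} holds with $Z=(u,e)$ and $\bF=(\partial_x\bar w,F_2)$. In addition,
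\begin{equation}\label{barp}
\partial_x\bar p=J+\alpha\gamma .
\end{equation}

We say that a subsequence is \emph{regular at} $t$ if along it $D_n(t)$ is bounded and $(w_n,p_n)(t)$ converges uniformly to some $(w,p)\in V\times V$. By \eqref{Linf}, every subsequence along which $D_n(t)$ is bounded contains a regular one. By the Fatou lemma, such subsequences exist for almost every $t$. The limit $(w,p)$ may depend on the subsequence.

\begin{lem}\label{fixed}
For almost every $t$, each subsequence regular at $t$ has the following properties. If $x_n\to x$, the profiles $\xi\mapsto y_n(x_n+\eps_n\xi,t)$ are precompact in $C^1_{\rm loc}(\R)$, and their cluster points are bounded solutions of \eqref{ode} with parameters $(w,p)(x)$. Moreover,
\begin{equation}\label{const}
Z(x,t)\in\bZ(w(x),p(x))\quad\text{for almost every }x .
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{micro}, \eqref{Linf} and the definition of $p_n$. Next, the moving averages of $(y_n,e_n)(t)$ over intervals of length $L\eps_n$ are bounded and converge weakly to $Z(t)$. At each $x$, the upper limit in $n$ of their distance from $\bZ(w(x),p(x))$ tends to $0$ as $L\to\infty$. The values of $\bZ$ are convex, so \eqref{const} follows by dominated convergence.
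\end{proof}

The next lemma transfers information from fixed times to the weak limits.

\begin{lem}\label{transfer}
Let $f_n$ be tame, $S\subset Q_T$ measurable and $c\ge0$. Assume that, for almost every $t$ and along every subsequence regular at $t$, we have $\limsup|f_n(x,t)|\le c$ for almost every $x$ with $(x,t)\in S$. Then $(|f_n|-c)_+\to0$ in $L^1(S)$, and every weak limit of $f_nj_n$ is bounded in modulus by $cg$ almost everywhere on $S$. The first conclusion also holds if $f_n-p_n$ is a bounded function.
\end{lem}

\begin{proof}
Fix $N$. By a subsequence argument at each time and dominated convergence,
\[
1_{\{D_n\le N\}}(|f_n|-c)_+\to0\quad\text{in }L^2(S).
\]
By \eqref{tail}, it follows that $(|f_n|-c)_+(1+m_n^{1/2})\to0$ in $L^1(S)$. It remains to observe that $|f_nj_n|\le c\,m_n^{1/2}+(|f_n|-c)_+m_n^{1/2}$. For $p_n$, use its $L^1$ bound in place of \eqref{tail}.
\end{proof}

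\subsection{The estimate on the excess energy}

By \eqref{ppos} and \eqref{const}, every regular limit satisfies $\vartheta(u(t))=w\,1_{\{p>0\}}$. This function belongs to $V$, since $w=0$ on the boundary of the open set $\{p>0\}$. Lemma~\ref{transfer}, applied on the sets $\{1<|u|\le L\}$, shows that $\bar w=\vartheta(u)$ on $\{|u|>1\}$. Hence
\[
\partial_x\vartheta(u)=1_{\{|u|>1\}}\,\partial_x\bar w\in L^2(Q_T).
\]
We use the chain rule for convex functionals \cite[Lemme~3.3]{Brezis} in the following form: if $\Phi$ is convex, of class $C^1$ and $\Phi'(u)\in L^2(0,T;V)$, then $\int\Phi(u)$ is absolutely continuous on $[0,T]$, with derivative $-\int\partial_x\Phi'(u)\,\partial_x\bar w$. For $\Phi=\psi^{**}$ it gives
\begin{equation}\label{excess}
\int e(t)-E^{**}(u(t))=\int e(0)-E^{**}(u_0)-\Big(\nu(\T\times(0,t])-\int_{Q_t}|\partial_x\vartheta(u)|^2\Big).
\end{equation}
For $\tau_n=0$, the following consequence is essentially the theorem of \cite{BBMN}.

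\begin{prop}\label{prepared}
If $\int e(0)\le E^{**}(u_0)$, then the subsequence relaxes to the Stefan solution starting from $u_0$.
\end{prop}

\begin{proof}
The left-hand side of \eqref{excess} is nonnegative, and $\nu\ge|\partial_x\bar w|^2\ge|\partial_x\vartheta(u)|^2$. Thus $e=\psi^{**}(u)$, $\nu=|\partial_x\vartheta(u)|^2$ and $\partial_x\bar w=\partial_x\vartheta(u)$. So $u$ is the Stefan solution, and \eqref{conv2} holds because $\nu$ charges no time slice. Moreover,
\[
\limsup\int_{t_0}^T\|j_n\|^2\le\int_{t_0}^T\|\partial_x\vartheta(u)\|^2,
\]
and hence $j_n$ converges strongly on $\T\times(t_0,T)$. Since $e=0$ where $|u|\le1$, \eqref{const} shows that every regular limit has $w=\vartheta(u(t))$. By Lemma~\ref{transfer}, applied on the sets $\{|u|\le L\}$, $w_n\to\vartheta(u)$ in measure. The mean values of $w_n$ are bounded, and \eqref{conv1} follows.
\end{proof}

\subsection{The estimate on the oscillation}

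From here to the end of Section~\ref{trace} we suppose that $u_0\in L^\infty$. Take $L>\max\{1,\|u_0\|_\infty\}$ and $\Phi(r)=\frac12(|r|-L)_+^2$. Then $\Phi'(u)$ is a nondecreasing Lipschitz function of $\vartheta(u)$, and the chain rule yields $|u|\le L$.

By \eqref{ppos} and \eqref{const}, all regular limits $(w,p)$ take values in a fixed compact set $\cS_L\subset\cS$. So $Z$ is bounded. By Lemma~\ref{fixed}, along regular subsequences
\begin{equation}\label{unif}
\limsup\big(\|y_n(t)\|_\infty+\eps_n\|\partial_xy_n(t)\|_\infty\big)\le C,
\end{equation}
with $C$ independent of $t$ and of the subsequence. Lemma~\ref{transfer} and \eqref{barp} then give
\begin{equation}\label{Fg}
|\bF|+|J|+|\gamma|+|\partial_x\bar p|\le Cg .
\end{equation}

\begin{lem}\label{oscl}
Let $\chi$ be a smooth function with compact support in $\cG$. For an interval $I$, let $\omega_I(t)$ be the oscillation of $\chi$ on the closed convex hull of the essential range of $Z(\cdot,t)|_I$. Then, for almost every $t$ and all $I$,
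\[
\omega_I(t)\le C_\chi\int_Ig(x,t)\,dx .
\]
In particular, $\chi(Z)\in L^2(0,T;V)$ and $|\partial_x\chi(Z)|\le C_\chi g$.
\end{lem}

\begin{proof}
We first show that $\omega_I(t)\le C\osc_I(w,p)$ for every regular limit. It suffices to do so when $\osc_I(w,p)$ is smaller than a fixed constant. Let $\mathcal N\subset\cT_0$ be a compact neighborhood of $\bW(\supp\chi)$.

If $(w,p)(I)$ meets $\mathcal N$, the claim follows from \eqref{const}, since $\bZ$ is Lipschitz continuous near $\mathcal N$. Otherwise, note that on the compact set $\cS_L\setminus{\rm int}\,\mathcal N$ the values of $\bZ$ are compact, convex and disjoint from $\supp\chi$. By upper semicontinuity, the convex hull in question does not meet $\supp\chi$, and $\omega_I(t)=0$.

By \eqref{px} and \eqref{unif}, we deduce that $(\omega_I(t)-C\int_Im_n(t)^{1/2})_+\to0$ along every regular subsequence. This quantity is bounded and $|\{D_n>N\}|\le C/N$, so it tends to $0$ in $L^1(0,T)$. Passing to the weak limit proves the claim for intervals with rational endpoints, and hence for all intervals.
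\end{proof}

\subsection{The identification of the flux}

On $\{Z\in\cG\}$, every regular limit equals $\bW(Z)$, by Proposition~\ref{nondeg} and \eqref{const}. By Lemma~\ref{transfer},
\begin{equation}\label{onG}
(\bar w,\bar p)=\bW(Z),\qquad F_2=\bar w\,\partial_x\bar w+\gamma\qquad\text{on }\{Z\in\cG\}.
\end{equation}
To compute $\gamma$ we construct a corrector.

Fix $Z_*\in\cG$. Let $U$ be the corresponding periodic solution, with its maximum at $0$. Let $\ell$, $b_*$, $K_*$, $M_*$ be the associated quantities, and put $\omega:=2\pi/\ell$. Choose an $\ell$-periodic function $h$ with
\[
h'=U''+\frac{K_*}{M_*}(U-b_*),\qquad\text{so that}\qquad\langle h'U\rangle=0 .
\]
Take $\zeta\in C_c^\infty(\R)$ with $\sum_{i\in\mathbb Z}\zeta(\cdot+i\ell)=1$, and set
\[
\rho(\xi):=\ell^{-1}\zeta(\xi)e^{i\omega\xi},\qquad\check\rho(\xi):=\rho(-\xi).
\]
On $\ell$-periodic functions, the convolutions with $\rho$ and $\check\rho$ extract the harmonics $e^{i\omega\xi}$ and $e^{-i\omega\xi}$, respectively. In particular $\rho*U=c_1e^{i\omega\xi}$, and $c_1>0$ because $U$ is even and decreases on $(0,\ell/2)$.

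Let $\Theta\in C_c^\infty(\mathbb C;\R)$ satisfy $\Theta(re^{i\omega\xi})=h(\xi)$ for $r$ near $c_1$. Put $\Theta_1:=2\partial_z\Theta$ and, for a function $Y$ on $\R$,
\[
G[Y]:=\partial_\xi\Big(\Theta(\rho*Y)+\re\,\check\rho*\big(Y\,\Theta_1(\rho*Y)\big)\Big).
\]
The number $G[Y](0)$ depends continuously on the restriction of $Y$ to a fixed compact interval, and it is bounded by a constant times the $L^1$-norm of that restriction. Since
\[
\Theta_1(\rho*U)=-\frac{i}{\omega c_1}\,h'e^{-i\omega\xi}\qquad\text{and}\qquad\langle h'U\rangle=0,
\]
the term containing $\check\rho$ vanishes for $Y=U$. Therefore
\begin{equation}\label{GU}
G[U]=h'.
\end{equation}

The sequence $G_n(x,t):=G[y_n(x+\eps_n\,\cdot\,,t)](0)$ is tame. We claim that
\begin{equation}\label{corr}
G_nj_n\to0\quad\text{in the sense of distributions.}
\end{equation}
Let $\rho_n:=\eps_n^{-1}\rho(\cdot/\eps_n)$, and let $\phi\in C_c^\infty(Q_T)$. Integrate in time the derivative of $\eps_n\int\phi\,y_n\Theta(\rho_n*y_n)$, and use $\partial_ty_n=\partial_xj_n$. This gives
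\begin{multline*}
\int_{Q_T}j_n\,\eps_n\partial_x\Big(\phi\,\Theta(\rho_n*y_n)+\re\,\check\rho_n*\big(\phi\,y_n\Theta_1(\rho_n*y_n)\big)\Big)\\
=\eps_n\int_{Q_T}\partial_t\phi\;y_n\Theta(\rho_n*y_n)=O(\eps_n).
\end{multline*}
The factor multiplying $j_n$ differs from $\phi\,G_n$ by $O(\eps_n)$ in $L^\infty(0,T;H)$. This proves \eqref{corr}.

Now consider the tame sequence
\[
f_n:=w_n-\psi'(y_n)-\frac{K_*}{M_*}(y_n-b_*)+G_n .
\]
By \eqref{ode} and \eqref{GU}, the corresponding expression vanishes on all translates of $U$. Let $\theta>0$. By Lemma~\ref{fixed} and the continuous dependence of the periodic solutions on their parameters, there is a ball $\mathcal B\subset\cG$ centered at $Z_*$ such that Lemma~\ref{transfer} applies with $S=\{Z\in\mathcal B\}$ and $c=\theta$. Using \eqref{corr} and \eqref{Fg}, and shrinking $\mathcal B$, we get
\[
\Big|\gamma-\frac{K(Z)}{M(Z)}\,(J-u\,\partial_x\bar w)\Big|\le2\theta g\quad\text{almost everywhere on }\{Z\in\mathcal B\}.
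\]
Countably many such balls cover $\cG$, and $\theta$ is arbitrary. So the left-hand side vanishes almost everywhere on $\{Z\in\cG\}$. Together with \eqref{barp}, this yields
\[
\gamma=\frac{K}{M+\alpha K}\,(\partial_x\bar p-u\,\partial_x\bar w)\quad\text{on }\{Z\in\cG\}.
\]

Two functions in $V$ that agree on a set have the same derivative almost everywhere on it. Thus we may differentiate the first identity in \eqref{onG}. In view of \eqref{hess} and \eqref{dE}, on $\{Z\in\cG\}$ we obtain
\[
\partial_xZ=B\,\cH\begin{pmatrix}\partial_x\bar w\\ \partial_x\bar p-u\,\partial_x\bar w\end{pmatrix},\qquad
\bF=B\,\diag\Big(1,\frac1{M+\alpha K}\Big)\begin{pmatrix}\partial_x\bar w\\ \partial_x\bar p-u\,\partial_x\bar w\end{pmatrix}.
\]
Hence $\bF=A(Z)\partial_xZ$, with $A$ given by \eqref{defA}. All of Theorem~\ref{thm3} except (ii) is now proved.

\section{The estimate on the initial trace}\label{trace}

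Here we prove Theorem~\ref{thm3}(ii) and deduce Theorem~\ref{thm2}. Fix a compact set $\mathcal K\subset\cG$ and a function $\eta\in C_c^\infty(\cG)$ equal to $1$ near $\mathcal K$. Put
\[
\chi(z):=(\eta(z),\eta(z)z),\qquad Y:=\chi(Z),\qquad\widetilde Z:=\eta(Z)Z .
\]
The constants in this section may depend on $\mathcal K$, $\eta$ and the solution.

\subsection{Averages on dyadic scales}

For $k\ge0$ let
\[
r_k:=2^{-k},\qquad T_k:=(r_{k+1}^2,r_k^2],\qquad d_k:=\nu(\T\times T_k),
\]
so that $\sum_kd_k<\infty$. With a smooth probability density $\lambda$ supported in $(-1,1)$, we set
\[
[Z]_k(x,t):=\int_\R\lambda(\xi)Z(x+r_k\xi,t)\,d\xi,\qquad Z_k(x):=[Z]_k(x,r_k^2),\qquad Y_k:=\chi(Z_k).
\]
Let $0\le t<t'\le t+4r_k^2$ and $\mu:=r_k^{-1}\nu((x-r_k,x+r_k)\times(t,t'])$. By \eqref{system}, \eqref{Fg} and $g^2\le\nu$, the increment of $[Z]_k(x,\cdot)$ between $t$ and $t'$ is at most $C(\mu^{1/2}+\mu)$. Since it is also bounded, we have
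\begin{equation}\label{incr}
|[Z]_k(x,t')-[Z]_k(x,t)|^2\le C\mu .
\end{equation}

We use \eqref{incr} first with $t=0$ and $t'=r_k^2$. For every $t_0>0$, the upper limit of $\mu$ as $k\to\infty$ is bounded almost everywhere by twice the density of the measure $\nu(\,\cdot\times(0,t_0])$. The mass of this measure vanishes as $t_0\searrow0$. Hence
\begin{equation}\label{ae}
Z_k(x)\to Z(x,0)\quad\text{for almost every }x .
\end{equation}

Next, Lemma~\ref{oscl} gives $\|Y(t)-\chi([Z]_k(t))\|\le Cr_k\|g(t)\|$. Combining this with \eqref{incr}, for the indices $k$ and $k+1$, we find
\[
\|Y(t)-Y_k\|^2+\|Y(t)-Y_{k+1}\|^2\le C\big(r_k^2\|g(t)\|^2+d_k\big)\quad\text{for almost every }t\in T_k .
\]
We average over $T_k$ and recall that $\|\partial_xY(t)\|\le C\|g(t)\|$. This gives
\[
\|Y_{k+1}-Y_k\|^2\le Cd_k,\qquad\|Y_k(\cdot+r_k\xi)-Y_k\|^2\le C(1+\xi^2)d_k .
\]
By telescoping, for all $i,k\ge0$ and $\xi\in\R$,
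\begin{equation}\label{chain}
\frac1{|T_i|}\int_{T_i}\|Y(\cdot+r_k\xi,t)-Y_k\|^2\,dt\le C(1+\xi^2)(1+|i-k|)\sum_{l=\min\{i,k\}}^{\max\{i,k\}}d_l .
\end{equation}

\subsection{The adjoint problem}

Fix $k$ and $x$ such that $Z_*:=Z_k(x)\in\mathcal K$, and let $A_*:=A(Z_*)$. Define the row vector $\phi=(\phi_1,\phi_2)$ on $\R\times[0,\infty)$ through its Fourier transform in the first variable:
\[
\widehat\phi(\varsigma,s):=\varphi(\varsigma/\pi)\,(1,0)\,e^{s\varsigma^2A_*}.
\]
Then $\partial_s\phi=-\partial_\xi^2\phi\,A_*$. The function $\phi_1(\cdot,0)$ is the kernel of $\Delta_0$, and $\phi_2(\cdot,0)=0$. The eigenvalues of $A_*$ are negative, and $\varphi$ vanishes near $0$. Hence, uniformly for $Z_*\in\mathcal K$,
\begin{equation}\label{kern}
|\phi|+|\partial_\xi\phi|+|\partial_\xi^2\phi|\le C\,\Xi,\qquad|\phi_2|\le Cs\,\Xi,\qquad\Xi(\xi,s):=\frac{e^{-cs}}{(1+|\xi|)^4}.
\end{equation}
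The factor $s$ in the bound on $\phi_2$ is what makes the contributions of $\nu$ summable over the scales.

Put $\xi=(x'-x)/r_k$ and $s=t/r_k^2$, and test \eqref{system} on $\R\times(0,\infty)$ by $\phi^k(x',t):=r_k^{-1}\phi(\xi,s)$. After an integration by parts we obtain
\[
\Delta_ku_0(x)=\iint\phi^k_2\,d\nu+\iint\partial_{x'}\phi^k\,\big(\bF-A_*\partial_{x'}\widetilde Z\big)+\iint\partial_{x'}^2\phi^k\,A_*(Z-\widetilde Z).
\]
Let $\mathsf d:=|Y(x',t)-Y_k(x)|$. We claim that
\[
|\bF-A_*\partial_{x'}\widetilde Z|\le C\,\mathsf d\,g,\qquad|Z-\widetilde Z|\le C\,\mathsf d^2 .
\]
Indeed, where $Z$ is close to $Z_*$ we have $\widetilde Z=Z$ and $\mathsf d=|Z-Z_*|$, and Theorem~\ref{thm3}(i) applies. Elsewhere $\mathsf d$ is bounded from below, and we use \eqref{Fg}, Lemma~\ref{oscl} and the boundedness of $Z$.

By the Young inequality, $r_k^{-1}\mathsf d\,g\le s^{1/2}g^2+s^{-1/2}r_k^{-2}\mathsf d^2$. So \eqref{kern} and $g^2\le\nu$ lead to
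\begin{equation}\label{key}
|\Delta_ku_0(x)|\le\frac C{r_k}\iint(s+s^{1/2})\,\Xi\,d\nu+\frac C{r_k^3}\iint(1+s^{-1/2})\,\Xi\,\mathsf d^2\,dx'\,dt .
\end{equation}

\subsection{Summation over the scales}

We integrate \eqref{key} over $\{x:Z_k(x)\in\mathcal K\}$ and sum over $k$. The first terms add up to at most $C\nu(\T\times(0,\infty))$, since
\[
\sup_{t>0}\sum_k\big(4^kt+(4^kt)^{1/2}\big)e^{-c4^kt}<\infty .
\]
In the second terms, the times $t>1$ give a finite contribution because $\mathsf d$ is bounded. For $t\in T_i$ we have
\[
|T_i|\,r_k^{-2}(1+s^{-1/2})e^{-cs}\le C\,2^{-|i-k|}.
\]
So, by \eqref{chain}, the times $t\le1$ contribute at most
\[
C\sum_{i,k\ge0}2^{-|i-k|}(1+|i-k|)\sum_{l=\min\{i,k\}}^{\max\{i,k\}}d_l\le C\sum_ld_l<\infty .
\]
We have thus shown that
\[
\int\sum_{k\ge0}1_{\{Z_k(x)\in\mathcal K\}}\,|\Delta_ku_0(x)|\,dx<\infty .
\]
By \eqref{ae}, $\mathcal Vu_0(x)<\infty$ for almost every $x$ such that $Z(x,0)$ lies in the interior of $\mathcal K$. Letting $\mathcal K$ exhaust $\cG$ completes the proof of Theorem~\ref{thm3}.\qed

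\begin{proof}[Proof of Theorem~\ref{thm2}]
Every subsequence has a further subsequence as in Section~\ref{limit}, and for it $\psi^{**}(u_0)\le e(0)\le e_0$. In case (a) we get $e(x,0)=\psi^{**}(u_0(x))$. In case (b) we have $|u_0(x)|<1$ and $0\le e(x,0)<\psi(u_0(x))$. By Theorem~\ref{thm3}(ii), $Z(x,0)\notin\cG$ for almost every such $x$, so that $e(x,0)=0$. Thus $e(0)=\psi^{**}(u_0)$, and Proposition~\ref{prepared} applies. The Stefan solution is unique, so the whole sequence relaxes to it.
\end{proof}

\section{The convergence result for generic data}\label{generic}

\subsection{The initial layer}

The data in Theorem~\ref{thm1} may have infinite energy. The next lemma removes this obstacle.

\begin{lem}\label{layer}
Let $\delta_n\searrow0$, $\tau_n=O(\delta_n)$ and $y_n(0)\to y_0$ in $L^4$. Then $\sup_{t\le\delta_n}\|y_n(t)-y_0\|_{V^*}\to0$, and there are times $t_n\in(0,\delta_n)$ such that
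\[
y_n(t_n)\to y_0\ \text{ in }L^4,\qquad\delta_n\|\partial_xy_n(t_n)\|^2\to0 .
\]
\end{lem}

\begin{proof}
Let $v_n$ be a mollification of $y_n(0)$ at the scale $\eps_n=\delta_n^{1/2}$. Since the data converge strongly, we have
\[
v_n\to y_0\ \text{ in }L^4,\qquad\eps_n\|\partial_xv_n\|\to0,\qquad\|v_n-y_n(0)\|_*=o(\eps_n).
\]
Put $z:=y_n-v_n$ and $\Psi:=\|z\|_*^2+\tau_n\|z\|^2$, so that $\Psi(0)=o(\delta_n)$. Testing \eqref{due} by $z$ and using \eqref{uno}, we get
\[
\tfrac12\Psi'+\delta_n\|\partial_xz\|^2+\tfrac14\|z\|_4^4\le\|z\|^2-\int\psi'(v_n)z-\delta_n\int\partial_xv_n\,\partial_xz .
\]
We have $\|z\|^2\le\|z\|_*\|\partial_xz\|$. Approximating $\psi'(y_0)$ in $L^{4/3}$ by smooth functions, slowly enough in $n$, we also have
\[
\Big|\int\psi'(v_n)z\Big|\le o(1)\,\|z\|_4+o(\eps_n^{-1})\,\|z\|_* .
\]
The Young inequality then yields
\[
\Psi'+\delta_n\|\partial_xz\|^2+\tfrac14\|z\|_4^4\le C\delta_n^{-1}\Psi+o(1).
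\]
By the Gronwall lemma, $\Psi=o(\delta_n)$ on $[0,\delta_n]$. Hence the mean value of $\delta_n\|\partial_xz\|^2+\|z\|_4^4$ over this interval tends to $0$, and both assertions follow.
\end{proof}

\subsection{Existence of a dense set of rough data}

The following is a real-variable version of a phenomenon found by Rudin \cite{Ru} for the radial variation of analytic functions.

\begin{lem}\label{rough}
The functions $v$ such that $\mathcal Vv=\infty$ almost everywhere are dense in $C^0(\overline\Omega)$.
\end{lem}

\begin{proof}
For each integer $N\ge1$, the set of the $v$ with $|\{x\in\Omega:\mathcal Vv(x)>N\}|>1-1/N$ is open, by the Fatou lemma. By the Baire theorem, it is enough to show that it is dense.

Take a cosine polynomial $v$, numbers $\lambda,\theta\in(0,1/4)$ and an integer $n$, and put $c:=(\theta/n)^{1/2}$. Define $f_0:=0$ and
\[
f_i:=f_{i-1}+c\,(1-f_{i-1}^2)\cos(2^{k_i}\pi x),\qquad i=1,\dots,n .
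\]
Since $c\le1/2$, we have $|f_i|\le1$. Choose the integers $k_i$ increasing so fast that the increments have disjoint spectra and $\Delta_{k_i}(v+\lambda f_n)=\lambda(f_i-f_{i-1})$. By orthogonality, $\int_\Omega f_i^2\le\theta$. Moreover,
\[
\mathcal V(v+\lambda f_n)\ge\lambda c\sum_{i=1}^n\big(\cos^2(2^{k_i}\pi x)-f_{i-1}^2\big).
\]
By the Chebyshev inequality, outside a subset of $\Omega$ of measure at most $8\theta+8/n$ we have
\[
\sum_{i=1}^nf_{i-1}^2\le\frac n8,\qquad\sum_{i=1}^n\cos^2(2^{k_i}\pi x)\ge\frac{3n}8 ,
\]
and so $\mathcal V(v+\lambda f_n)\ge\lambda(\theta n)^{1/2}/4$. It suffices to take $\lambda$ and $\theta$ small, and then $n$ large.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm1}}

For an integer $m\ge1$ and $v\in\cX$, define
\[
\mathcal L_m(v):=\limsup E_\delta(y(1/m))-E^{**}(v).
\]
Here $y$ solves \eqref{uno}--\eqref{tre} with any $\tau\in[0,m\delta]$, and the upper limit is taken as $\delta\searrow0$ and $y(0)\to v$ in $\cX$ simultaneously. The first term is upper semicontinuous in $v$ by construction, and $E^{**}$ is continuous on $\cX$. Hence the set
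\[
\mathcal U_m:=\{v\in\cX:\ \mathcal L_m(v)<1/m\}
\]
is open. We put $\cX_0:=\bigcap_m\mathcal U_m$.

\medskip
\emph{Each $\mathcal U_m$ is dense.} Let $v\in\cX$ be continuous, with $\mathcal Vv=\infty$ almost everywhere. By Lemma~\ref{rough}, such functions are dense in $\cX$. For small $\theta>0$ we construct a bounded sequence $v_n$ close to $v$ that has lower energy.

If $\cX=L^q(\Omega)$, let $\{\cdot\}$ denote the fractional part. On the set $\{|v|<1\}$ we put
\[
v_n(x):=\begin{cases}1&\text{if }\{nx\}<\theta(1+v(x))/2,\\-1&\text{if }\theta(1+v(x))/2\le\{nx\}<\theta,\\v(x)&\text{otherwise,}\end{cases}
\]
and we put $v_n:=v$ elsewhere. Then $\|v_n-v\|_{L^q(\Omega)}\le2\theta^{1/q}$, and
\[
v_n\wto v,\qquad\psi(v_n)\wto e_0:=(1-\theta)\psi(v)+\theta\psi^{**}(v).
\]
If $\cX=\cO$, we put $v_n:=v+\theta\cos(n\pi x)$. For small $\theta$ we have $v_n\in\cO$, and
\[
v_n\wto v,\qquad\psi(v_n)\wto e_0:=\psi(v)+\tfrac14\theta^2\psi''(v)+\tfrac3{32}\theta^4<\psi(v).
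\]
In both cases the pair $(v,e_0)$ satisfies (a) or (b) of Theorem~\ref{thm2} almost everywhere.

We claim that $v_n\in\mathcal U_m$ for large $n$; as $\theta$ is arbitrary, this proves the density. Suppose that the claim fails for infinitely many $n$. For each of them, we apply Lemma~\ref{layer} to a sequence of solutions that realizes $\mathcal L_m(v_n)$. We find $\delta_n\le1/n$, $\tau_n\le m\delta_n$, a solution $y_n$ and a time $t_n<\delta_n$ such that
\begin{gather}
\|y_n(t_n)-v_n\|_4+\delta_n^{1/2}\|\partial_xy_n(t_n)\|\le1/n,\notag\\
E_{\delta_n}(y_n(1/m))\ge E^{**}(v_n)+1/(2m).\label{contra}
\end{gather}
Along a subsequence, the shifted solutions $y_n(t_n+\cdot)$ satisfy \eqref{H1}--\eqref{H2} with limits $(v,e_0)$. By Theorem~\ref{thm2}, they relax to the Stefan solution $u$ starting from $v$. The energies decrease in time and $E^{**}$ is weakly lower semicontinuous. Therefore
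\[
\limsup E_{\delta_n}(y_n(1/m))\le E^{**}\big(u(1/(2m))\big)\le E^{**}(v)\le\liminf E^{**}(v_n),
\]
which contradicts \eqref{contra}.

\medskip
\emph{The data in $\cX_0$ have the stated property.} Let $y_0\in\cX_0$, let $y_{0,\delta}$ and $\tau_\delta$ be as in the theorem, and take any sequence $\delta_n\searrow0$. We shift the solutions by the times $t_n$ of Lemma~\ref{layer}. Along a subsequence, the shifted solutions satisfy \eqref{H1}--\eqref{H2} with $u_0=y_0$ and $e_0=\psi(y_0)$, and we pass to the limit as in Section~\ref{limit}.

For all large $m$ we have $\tau_n\le m\delta_n$ and $y_0\in\mathcal U_m$. Hence
\[
\int e(t)\le E^{**}(y_0)+1/m\quad\text{for almost every }t>1/m .
\]
By right-continuity, $\int e(0)\le E^{**}(y_0)$. Proposition~\ref{prepared}, which does not require $u_0$ to be bounded, shows that the shifted solutions relax to the Stefan solution $u$ starting from $y_0$.

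It remains to remove the shift. For the first convergence in \eqref{conv1} we use Lemma~\ref{layer}, and for the second the continuity of translations in $L^2$. For \eqref{conv2} we use the monotonicity of the energies and the continuity of $t\mapsto E^{**}(u(t))$. The limit does not depend on the sequence $\delta_n$, so the whole family converges. Theorem~\ref{thm1} is proved.\qed

\end{document}
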